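\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\tr}{\operatorname{tr}}

\title[Representation types in type MS]{Representation types of fractional Brauer configuration algebras of type MS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Liu characterized the representation-finite and the domestic fractional Brauer graph algebras of type MS. We determine the representation type of every fractional Brauer configuration algebra of type MS, and hence of every self-injective special multiserial algebra, over an algebraically closed field of any characteristic. Two rational numbers read off from the configuration decide whether the algebra is representation-finite, domestic, tame of exponential growth, or wild. We deduce that the algebra has the same representation type and growth rate as the symmetric algebra of a reduced form, and we describe the stable AR-components in the representation-finite and domestic cases that are not biserial. Finally we show that the reduction to the symmetric case fails in type S.
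\end{abstract}

\maketitle

\section{Introduction}

Fractional Brauer configuration algebras were introduced by Li and Liu \cite{LL1} as a non-symmetric generalization of the Brauer configuration algebras of Green and Schroll \cite{GS1}. Those of type S are self-injective, and those of type MS (abbr.\ $f_{ms}$-BCAs) are moreover special multiserial. An $f_{ms}$-BCA $A_E$ is defined by a configuration $E$ of vertices and polygons (abbr.\ $f_{ms}$-BC). If all polygons are edges, then $E$ is a fractional Brauer graph of type MS (abbr.\ $f_{ms}$-BG). In that case $A_E$ is special biserial, hence tame, and the following is known.

\begin{Thm}[{\cite[Theorems 1.2 and 1.3]{LL3}}]\label{known}
Let $E$ be a finite connected $f_{ms}$-BG, with reduced form $R_E$ (a Brauer graph) and fundamental group $\Pi(E)$.
\begin{enumerate}
\item $A_E$ is representation-finite, respectively domestic, exactly when $A_{R_E}$ is.
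\item $A_E$ is representation-finite exactly when $\Pi(E)\cong\Z$, and domestic exactly when $\Pi(E)$ is isomorphic to $\Z^2$ or to $\langle a,b\mid a^2=b^2\rangle$.
\end{enumerate}
\end{Thm}

Guo, Li and Liu \cite{GLL} extended (1) to Galois coverings between special biserial algebras and to the associated graded algebras. Beyond the biserial case wild algebras appear, and Duffield \cite{Du} listed the tame ones among the \emph{symmetric} special multiserial algebras. The general case of type MS is raised in the introduction of \cite{LL3}, where a treatment is announced; we know of no published solution. There are two obstacles to deducing it from the symmetric case. The Nakayama automorphism of $E$ need no longer act freely on the angles (Example \ref{nonfree}), and in positive characteristic tameness need not descend along a finite Galois covering \cite{GP}.

We work instead with a tree $T_E$ that unfolds $E$. Assume, as one may, that all angles have degree $d(e)\geq2$. Each angle $e$ receives a \emph{weight} $p(e)\in\{2,3,\dots,\infty\}$, which measures the branch of $T_E$ behind it and is computed in $E$ by a simple recursion (Lemma \ref{weights}). With $n_j$ the number of polygons having $j$ angles, put
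\begin{equation}\label{invariants}
\kappa(P)=2-\sum_{e\in P}\Bigl(1-\frac1{p(e)}\Bigr),\qquad
\kappa(E)=\min_P\kappa(P),\qquad
\chi(E)=\sum_{e\in E}\frac1{d(e)}-n_2-\frac52n_3 ,
\end{equation}
where $P$ runs through the polygons. The base field is algebraically closed, of any characteristic.

\begin{Thm}[see Theorem \ref{main}]\label{intro-main}
For a finite connected $f_{ms}$-BC $E$, the algebra $A_E$ is
\begin{enumerate}
\item representation-finite if and only if $\kappa(E)>0$;
\item domestic if and only if $\kappa(E)=0$ and $\chi(E)\geq0$;
\item tame of exponential growth if and only if $\kappa(E)=0$ and $\chi(E)<0$;
\item wild if and only if $\kappa(E)<0$.
\end{enumerate}
\end{Thm}

This settles the representation type of every self-injective algebra $A$ such that $A/\soc A$ is special multiserial (Corollary \ref{multiserial}). For symmetric algebras, (4) recovers Duffield's list, which we do not use. The numbers $\kappa$ and $\chi$ take the place of the fundamental group, which no longer detects the representation type (Remark \ref{pi}).

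Theorem \ref{known}(1) extends to all configurations and all representation types. The equality of growth rates below strengthens it for graphs as well.

\begin{Thm}[see Proposition \ref{reduced} and Theorem \ref{reduction}]\label{intro-red}
Every finite connected $f_{ms}$-BC $E$ has a reduced form $R$, which is a Brauer configuration; for an $f_{ms}$-BG one can take $R=R_E$. The algebras $A_E$ and $A_R$ have the same representation type. If they are tame, their numbers of one-parameter families have the same exponential growth rate.
\end{Thm}

The stable Auslander--Reiten quivers (abbr.\ AR-quivers) of representation-finite and domestic $A_E$ are described in \cite{LL3} in the biserial case. We treat the remaining cases.

\begin{Thm}[see Theorem \ref{AR}]
Suppose that $A_E$ is representation-finite or domestic and that some polygon of $E$ has at least three angles. Then $T_E$ is finite and determines a Dynkin or Euclidean tree $\Delta$. Let $n$ and $m$ be the numbers of polygons of $E$ and $T_E$. In the Dynkin case the stable AR-quiver of $A_E$ is $\Z\Delta/\langle\tau^{(h-1)n/m}\psi\rangle$, where $h$ is the Coxeter number and $\psi$ has order at most $3$. In the Euclidean case $A_E$ is $(2n/m)$-domestic, and its stable AR-quiver consists of $2n/m$ copies of $\Z\Delta$ and $2n/m$ tubular families.
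\end{Thm}

One would like Theorem \ref{intro-red} to hold in the whole of type S, at least when the Nakayama automorphism acts freely on the polygons. This is false.

\begin{Thm}[see Theorem \ref{typeS}]
There is a finite connected fractional Brauer configuration $E$ of type S, with Nakayama automorphism $\sigma$ acting freely on the polygons, such that $A_E$ is tame in every characteristic while $A_{E/\langle\sigma\rangle}$ is wild precisely in characteristic $2$.
\end{Thm}

Several ideas come from earlier work. The tree $T_E$ and the cover $\Z T_E$ are the objects $B_{(E,e)}$ and $\Z B_{(E,e)}$ of \cite{LL2}. The link between tame configurations and clannish algebras appears in \cite{Du}. The base change in Section \ref{sec-form} is the numerical form of Rickard's passage from a Brauer tree to a star \cite{Ric}, and the vectors used there are familiar from generalized line graphs \cite{CGSS}. The main results that we quote are Br\"ustle's theorem on tree algebras \cite{Br} and Crawley-Boevey's classification of modules over clannish algebras \cite{CB}.

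Section \ref{sec-unfold} introduces weights, unfoldings and reduced forms. Section \ref{sec-form} uses a quadratic form to prove wildness and to treat the star-like configurations. Section \ref{sec-fork} treats the other tame configurations by counting bands. Section \ref{sec-main} proves the main theorems, and Section \ref{sec-S} contains the counterexample.

\section{Weights and unfoldings}\label{sec-unfold}

The field $k$ is algebraically closed, $G=\langle g\rangle$ is infinite cyclic, modules are finite dimensional, and paths are composed from right to left.

\subsection{Review on $f_{ms}$-BCAs and representation types}

\begin{Def}[\cite{LL1}]
An \emph{$f_{ms}$-BC} is a $G$-set $E$ of \emph{angles}, together with a partition into finite sets $P(e)\ni e$ called \emph{polygons} and a \emph{degree} function $d\colon E\to\Z_{>0}$. The degree is constant on the $G$-orbits, which are called \emph{vertices}, and the \emph{Nakayama automorphism} $\sigma(e)=g^{d(e)}e$ is required to permute the polygons.

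The quiver $Q_E$ has the polygons as points and an arrow $L(e)\colon P(e)\to P(ge)$ for each angle $e$. The paths $L(g^{d(e)-1}e)\cdots L(ge)L(e)$ are called \emph{full}. The category $\Lambda_E$ is obtained from $kQ_E$ by identifying full paths with the same source and annihilating all paths that are not subpaths of full paths. For finite $E$ it is a self-injective algebra $A_E$.
\end{Def}

A polygon with two angles is an \emph{edge}, and one with at least three angles is \emph{large}. We call $E$ \emph{connected} if any two angles are linked by steps that apply $g^{\pm1}$ or move inside a polygon. A finite $E$ with $\sigma=\mathrm{id}$ is a Brauer configuration, and then $A_E$ is symmetric. A \emph{covering} $E'\to E$ is a map that commutes with $g$, preserves $d$, and maps each polygon bijectively onto a polygon.

Let $E$ be finite and connected. If some polygon has only angles of degree $1$, then $d\equiv1$ and $A_E$ is a Nakayama algebra with radical square zero. Otherwise each arrow $L(e)$ with $d(e)=1$ equals a longer full path, and deleting these angles does not change $A_E$. So \emph{from now on all angles have degree at least $2$}; $1$-gons are allowed. The algebra $\overline A_E=A_E/\soc A_E$ is then given by $Q_E$ and the zero relations
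\begin{equation}\label{zero}
L(h)L(e)\quad(h\neq ge),\qquad L(g^{d(e)-1}e)\cdots L(e).
\end{equation}
Its indecomposable modules are the non-projective indecomposable $A_E$-modules.

An algebra $A$ is \emph{tame} if for each $n$ there are finitely many $A$-$k[t]$-bimodules $M_i$, free of rank $n$ over $k[t]$, such that almost all indecomposables of dimension $n$ have the form $M_i/M_i(t-\lambda)$. The least number of such bimodules is $\mu_A(n)$. This includes the representation-finite algebras; all other algebras are wild by Drozd's theorem. A representation-infinite algebra is \emph{domestic} if there are bimodules $M_1,\dots,M_N$, free of finite rank over $k[t]$, such that almost all indecomposables of each dimension have the form $M_i\otimes_{k[t]}V$ with $V$ indecomposable. It is \emph{$N$-domestic} if $N$ is minimal. The \emph{growth rate} of a tame algebra is
\[\rho(A)=\limsup_{n\to\infty}\mu_A(n)^{1/n}.\]
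It is $0$ in the representation-finite case and $1$ in the domestic case. \emph{Exponential growth} means $\rho(A)>1$.

\subsection{Weights}

\begin{Lem}\label{weights}
On every $f_{ms}$-BC $E$ there is a unique function $p\colon E\to\{1,2,\dots,\infty\}$ with
\begin{equation}\label{recursion}
p(e)=1+\sum_{i=1}^{d(e)-1}p^*(g^ie),\qquad\text{where }\
p^*(h)=\begin{cases}1&\text{if }P(h)=\{h\},\\ p(h')&\text{if }P(h)\text{ is an edge }\{h,h'\},\\ \infty&\text{if }P(h)\text{ is large.}\end{cases}
\end{equation}
It is preserved by coverings, and in particular by $\sigma$.
\end{Lem}

\begin{proof}
Iterating \eqref{recursion} from the constant function $1$ gives an increasing sequence whose limit is a solution. If a solution has a finite value at $e$, then all values of $p$ on the right-hand side are smaller. By induction on this value, every other solution has the same value at $e$. This proves uniqueness. The pull-back of a solution along a covering is a solution, which gives the last claim.
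\end{proof}

We call $p(e)\geq2$ the \emph{weight} of $e$, and define $\kappa$ and $\chi$ by \eqref{invariants}, with $1/\infty=0$. A polygon that is not large has $\kappa(P)\geq0$.

\begin{Def}
A \emph{fork} is a triangle with weights $(2,2,\infty)$; its angle of infinite weight is its \emph{handle}. We call $E$ \emph{forked} if all its large polygons are forks, and \emph{star-like} if it has a large polygon all of whose weights are finite.
\end{Def}

In particular, a configuration without large polygons is forked.

\begin{Lem}\label{dichotomy}
If $\kappa(E)\geq0$, then $E$ is star-like or forked.
\end{Lem}

\begin{proof}
In \eqref{invariants} an angle of infinite weight contributes $1$ to the sum defining $\kappa(P)$, and every angle contributes at least $1/2$. So a large polygon with $\kappa(P)\geq0$ and an infinite weight is a fork.
\end{proof}

\begin{Ex}\label{nonfree}
Let $E$ have polygons $\{a,b,b'\}$, $\{c\}$, $\{c'\}$, let $g=(a)(b\,c\,b'\,c')$, and let $d(a)=r\geq2$ and $d(b)=2$. Then $\sigma$ fixes $a$ and interchanges $b$ and $b'$. The triangle is a fork with handle $a$, so $\kappa(E)=0$, and $\chi(E)=1/r-1/2$. By Theorem \ref{intro-main}, $A_E$ is domestic for $r=2$ and tame of exponential growth for $r\geq3$.
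\end{Ex}

\subsection{Unfoldings and reduced forms}

A \emph{hypertree} is a possibly infinite $f_{ms}$-BC $T$ with $d(t)=|Gt|$ for all $t\in T$, whose incidence graph is a tree. The nodes of this graph are the vertices and the polygons, and each angle joins its vertex to its polygon.

Let $E$ be finite and connected, and choose a polygon of $E$. We build a hypertree $T=T_E$, the \emph{unfolding} of $E$, and a map $\varphi\colon T\to E$. Start with a copy $P_0$ of the chosen polygon, called the \emph{root}. Whenever an angle $t_0$ has been created but has no vertex yet, put $d=d(\varphi t_0)$ and create a vertex $(t_0,t_1,\dots,t_{d-1})$ with this cyclic order and $\varphi(t_i)=g^i\varphi(t_0)$. Place each $t_i$ with $i>0$ in a new polygon, which $\varphi$ maps bijectively onto $P(\varphi t_i)$, and continue.

Let $\Z T=T\times\Z$ be the $f_{ms}$-BC with polygons $P\times\{n\}$, the degrees of $T$, and
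\[g(t_i,n)=(t_{i+1},n)\quad(i<d-1),\qquad g(t_{d-1},n)=(t_0,n+1).\]
Then $\sigma(t,n)=(t,n+1)$. Both the projection $\Z T\to T$ and the map
\[\widetilde\varphi\colon\Z T\to E,\qquad(t,n)\mapsto\sigma^n\varphi(t),\]
are surjective coverings. Hence $\varphi$ preserves weights.

The \emph{branch} at $t\in T$ is the set of polygons that are reached from $P(t)$ through the vertex of $t$, not counting $P(t)$. By uniqueness in Lemma \ref{weights},
\begin{equation}\label{branch}
p(t)=\begin{cases}1+|\text{branch at }t|&\text{if the branch is finite and has no large polygon},\\ \infty&\text{otherwise.}\end{cases}
\end{equation}

\begin{Lem}[cf.\ \cite{LL2}]\label{galois}
Let $\Pi$ be the group of automorphisms $\pi$ of $\Z T$ with $\widetilde\varphi\pi=\widetilde\varphi$. Then $\Pi$ acts freely on the polygons and $\Lambda_E\cong\Lambda_{\Z T}/\Pi$. The group $\Pi$ is torsion-free, and it is infinite cyclic if $T$ is finite.
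\end{Lem}

\begin{proof}
Let $z=(t,n)$ and $z'$ lie in the same fibre of $\widetilde\varphi$. We lift $\varphi$ to $\varphi'\colon T\to\Z T$ with $\varphi'(t)=\sigma^{-n}z'$, moving outwards from $t$. On polygons use the bijections given by $\widetilde\varphi$, and on vertices impose $\varphi'(t_{i+1})=g\varphi'(t_i)$ for $i<d-1$. No conflict arises because $T$ is a tree. Then $(u,j)\mapsto\sigma^j\varphi'(u)$ is a covering $\Z T\to\Z T$ over $E$ that sends $z$ to $z'$. It is the only one, since $\Z T$ is connected, and exchanging $z$ and $z'$ gives its inverse. So $\Pi$ acts simply transitively on each fibre, and freely on polygons because $\widetilde\varphi$ is injective on each polygon. Thus $Q_E=Q_{\Z T}/\Pi$, and the relations correspond.

As $\Pi$ commutes with $\sigma$, it acts on the incidence tree of $T$, preserving the two kinds of nodes. The stabilizer of a vertex $v$ acts freely by translations on the $G$-orbit $v\times\Z$. The stabilizer of a polygon $P$ acts freely by translations on the set of polygons $P\times\{n\}$. So all stabilizers embed in $\Z$. Every finite subgroup of $\Pi$ fixes a node, and is therefore trivial. If $T$ is finite, then $\Pi$ itself fixes a node; it is infinite because $E$ is finite.
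\end{proof}

Let $\theta\colon E\to X=E/\langle\sigma\rangle$ be the quotient map of $G$-sets. For $x=\theta(e)$, the degree $d(x)=d(e)$ and the multiset $\mathcal P(x)=\theta(P(e))$ depend only on $x$, and $g^{d(x)}x=x$. A \emph{marking} of an $f_{ms}$-BC $E'$ is a map $\theta'\colon E'\to X$ that commutes with $g$, preserves $d$, and satisfies $\theta'(P(e'))=\mathcal P(\theta'e')$ as multisets for all $e'$.

\begin{Lem}\label{marking}
If a finite connected $f_{ms}$-BC $E'$ has a marking, then $T_{E'}\cong T_E$ for any choice of roots. In particular $T_E$ does not depend on the root.
\end{Lem}

\begin{proof}
The map $\varphi\colon T_{E'}\to E'$ commutes with $g$ up to powers of $\sigma$, and $\theta'\sigma=\theta'$. So $\theta'\varphi$ is a marking of $T_{E'}$. Likewise $T_E$ is marked. Markings are surjective because $E$ is connected. Choose an angle in each tree with the same mark and match the two trees outwards from these angles. At each step the mark determines the size of the next vertex or polygon and the marks on it.
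\end{proof}

\begin{Def}
A \emph{reduced form} of $E$ is a connected Brauer configuration $R$ with $T_R\cong T_E$.
\end{Def}

\begin{Prop}\label{reduced}
Every finite connected $f_{ms}$-BC has a reduced form. If $E$ comes from an $f_{ms}$-BG, then the Brauer graph $R_E$ of \cite{LL3}, with its angles of degree $1$ deleted, is a reduced form.
\end{Prop}

\begin{proof}
Keep the angles, polygons and degrees of $E$. Given a vertex $(e_0,\dots,e_{N-1})$ of degree $d$, cut it into consecutive blocks of length $\gcd(N,d)$ and make each block a vertex. The new permutation $g'$ satisfies $g'^{\,d(e)}e=e$, so we obtain a Brauer configuration. The $\sigma$-orbits in the old vertex are the classes of indices modulo $\gcd(N,d)$. Hence $\theta g'=\theta g$, and $\theta$ is a marking. By Lemma \ref{marking} any connected component is a reduced form.

For a graph, $X$ inherits the involution that exchanges the two angles of each edge. By definition $R_E$ is either $X$ or a double cover of $X$ compatible with this involution. The map $R_E\to X$ is therefore a marking.
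\end{proof}

\section{The quadratic form of the unfolding}\label{sec-form}

\subsection{Review on repetitive categories}

The repetitive category $\widehat C$ of a basic algebra $C$ has objects $(x,n)$, with $x$ a point of the quiver and $n\in\Z$. The morphism space from $(x,n)$ to $(y,n)$ is $C(x,y)$, that from $(x,n)$ to $(y,n+1)$ is the dual of $C(y,x)$, and the others vanish. A \emph{tree algebra} is a bound quiver algebra whose quiver is a tree. We use three known results.

\begin{Thm}[{\cite[Proposition 2]{DS1}, \cite{DS2}}]\label{DS}
Let a torsion-free group $\Pi$ act on a locally bounded category $\Lambda$, freely on objects. If $\Lambda/\Pi$ is tame, then $\Lambda$ and all its full subcategories are tame.
\end{Thm}

\begin{Thm}[\cite{Br}]\label{Brustle}
For a tree algebra $C$, the category $\widehat C$ is tame if and only if the Euler form of $C$ is non-negative. In that case the derived equivalence class of $C$ is determined by the number of points and by the corank and the Dynkin type of the Euler form.
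\end{Thm}

The Dynkin type is that of the positive definite form induced modulo the radical.

\begin{Thm}[\cite{HW,AHR,ANS,Sk1}; see also \cite{Sk2}]\label{orbit}
Let $C$ be derived equivalent to $k\Delta$, where $\Delta$ is a Dynkin or Euclidean quiver. Let an infinite cyclic group $\Pi$ act on $\widehat C$, freely on objects and with finitely many orbits, and put $A=\widehat C/\Pi$. Then the stable AR-quiver of $A$ is the quotient of that of $\widehat C$ by $\Pi$. In the Dynkin case $A$ is representation-finite. In the Euclidean case $A$ is $N$-domestic, where $N$ is the number of $\Pi$-orbits of tubular families in the stable AR-quiver of $\widehat C$.
\end{Thm}

\subsection{Wild and star-like configurations}

Let $E$ be finite and connected and $T=T_E$. Two distinct polygons of $T$ are \emph{adjacent} if they share a vertex. On the free abelian group on the polygons of $T$, define a symmetric bilinear form by
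\[(P,P)=2,\qquad(P,P')=1\ \text{ if $P,P'$ are adjacent},\qquad(P,P')=0\ \text{ otherwise}.\]
Let $S$ be a finite set of polygons, connected under adjacency, and let $C_S$ be the full subcategory of $\Lambda_{\Z T}$ on $S\times\{0\}$. If $T$ is finite, $C_T$ refers to the set of all polygons.

\begin{Lem}\label{repetitive}
$C_S$ is a tree algebra whose Euler form is $\Z$-equivalent to $x\mapsto\frac12(x,x)$ on $\Z S$. The full subcategory of $\Lambda_{\Z T}$ on $S\times\Z$ is $\widehat{C_S}$, and $\sigma$ acts on it as the shift $(x,n)\mapsto(x,n+1)$.
\end{Lem}

\begin{proof}
The polygons of $S$ at a vertex $(t_0,\dots,t_{d-1})$ form a linearly oriented line in the quiver of $C_S$. These lines form a tree, and the relations say that arrows of different lines compose to zero. So for distinct $P,P'\in S$ we have $\dim C_S(P,P')+\dim C_S(P',P)=(P,P')$, while $\dim C_S(P,P)=1$. This gives the Euler form in the basis of projective modules.

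A nonzero path in $\Lambda_{\Z T}$ raises the level $n$ by at most one. The nonzero paths from $P\times\{0\}$ to $P'\times\{1\}$ are exactly those that complete a nonzero path from $P'\times\{-1\}$ to $P\times\{-1\}$ to a full path, after a shift by $\sigma$ where needed. Explicitly, there is one such class of paths if $P=P'$ or if $P'$ precedes $P$ on a line, and none otherwise. Completion to a full path identifies this space with the dual of $C_S(P',P)$, compatibly with composition.
\end{proof}

Let $t$ be an angle of the root $P_0$, with vertex $v_0$. For a polygon $P$ in the branch at $t$, let $P_0,P_1,\dots,P_j=P$ be the shortest chain of adjacent polygons, and put
\[y_P=P_1-P_2+\dots+(-1)^{j-1}P_j .\]

\begin{Lem}\label{vectors}
\begin{enumerate}
\item Let $S_t$ be a finite subset of the branch at $t$, without large polygons, such that $S_t\cup\{P_0\}$ is connected. Then $(y_P,y_P)=2$ and $(y_P,y_{P'})=(y_P,P_0)=1$ for distinct $P,P'\in S_t$.
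\item If the branch at $t$ contains a large polygon, then it supports a rational vector $z$ with $(z,z)=(z,P_0)=1$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Take orthonormal vectors $\xi_v$ indexed by the vertices. Send an edge joining $v$ and $v'$ to $\xi_v+\xi_{v'}$. Send a $1$-gon at $v$ to $\xi_v+\eta$, with a new orthonormal vector $\eta$ each time. This map preserves the form on $\Z S_t$, and the pairing with $P_0$ becomes the coefficient of $\xi_{v_0}$. The image of $y_P$ is $\xi_{v_0}\pm\xi$, where $\xi$ is the unit vector at the far end of $P$. These vectors $\xi$ are distinct for distinct $P$, and (1) follows.

(2) Let $P=P_j$ be a large polygon of the branch nearest to the root, and let $v$ be its vertex on the side of the root. Since $d\geq2$, there are polygons $P^+$ and $P^-$ adjacent to $P$ at two distinct vertices other than $v$. Map the edges $P_1,\dots,P_{j-1}$ as before, $P$ to $\xi_v+\eta$, and $P^\pm$ to $\eta\pm\eta'$. This again preserves the form. The vector $z=y_P+\frac12(-1)^j(P^++P^-)$ is sent to $\xi_{v_0}$.
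\end{proof}

\begin{Prop}\label{wild}
If $\kappa(E)<0$, then $A_E$ is wild.
\end{Prop}

\begin{proof}
Root $T$ at a polygon $P_0$ with $\kappa(P_0)<0$. For each $t\in P_0$ we choose $p_t\leq p(t)$ and a vector $z_t$, supported in the branch at $t$, with
\[(z_t,z_t)=(z_t,P_0)=1-1/p_t .\]
If the branch contains a large polygon, take $p_t=\infty$ and use Lemma \ref{vectors}(2). Otherwise take $p_t=p(t)$ if this is finite, and a large integer $p_t$ if not. By \eqref{branch} there is a set $S_t$ as in Lemma \ref{vectors}(1) with $p_t-1$ elements, and $z_t=\frac1{p_t}\sum_{P\in S_t}y_P$ has the required property.

Different branches are orthogonal. So $x=P_0-\sum_tz_t$ satisfies
\[(x,x)=2-\sum_{t\in P_0}(1-1/p_t),\]
which is negative if the freely chosen $p_t$ are large enough. Let $S$ be a finite connected set containing the support of $x$. By Lemma \ref{repetitive} and Theorem \ref{Brustle}, $\Lambda_{\Z T}$ has a full subcategory $\widehat{C_S}$ that is not tame. Now apply Lemma \ref{galois} and Theorem \ref{DS}.
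\end{proof}

For integers $p_i\geq2$, let $\Delta(p_1,\dots,p_s)$ be the tree with a centre and $s$ arms having $p_1-1,\dots,p_s-1$ further points. It is Dynkin if $2-\sum(1-1/p_i)$ is positive, and Euclidean if this number is zero.

\begin{Prop}\label{star}
Let $E$ be star-like with $\kappa(E)\geq0$. Then $T$ is finite and has exactly one large polygon. If its weights are $p_1,\dots,p_s$, then $C_T$ is derived equivalent to $k\Delta(p_1,\dots,p_s)$. The algebra $A_E$ is representation-finite if $\kappa(E)>0$ and domestic if $\kappa(E)=0$. Moreover $\chi(E)>0$.
\end{Prop}

\begin{proof}
Root $T$ at a large polygon $P_0$ with finite weights. The first claim follows from \eqref{branch}. Every other polygon is a $1$-gon or an edge with an angle of finite weight, so it has $\kappa>0$. Thus $\kappa(E)$ and $\kappa(P_0)$ have the same sign.

The polygon $P_0$ and the vectors $y_P$ form a $\Z$-basis. By Lemma \ref{vectors}(1), its Gram matrix is the symmetrized Cartan matrix of $k\Delta(p_1,\dots,p_s)$, with the arms oriented away from the centre. Theorem \ref{Brustle} gives the derived equivalence. Since $A_E\cong\widehat{C_T}/\Pi$ with $\Pi$ infinite cyclic, Theorem \ref{orbit} gives the representation type.

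Let $r$ be the order of $\sigma$ on $E$. Then $\Z T/\langle\sigma^r\rangle$ is a finite covering of both $E$ and $T$, and a finite covering multiplies $\chi$ by its degree. So $\chi(E)$ and $\chi(T)$ have the same sign. In $T$ the sum $\sum1/d(t)$ counts the vertices, and removing $P_0$ leaves $s$ trees. Hence $\chi(T)\geq s-5/2>0$.
\end{proof}

\section{Forked configurations and their bands}\label{sec-fork}

\subsection{Review on clannish algebras}

Fix distinct nonzero $\lambda,\lambda'\in k$ and put $q(x)=(x-\lambda)(x-\lambda')$. Let $Q$ be a finite quiver in which some loops are declared \emph{special} and the other arrows \emph{ordinary}. Let $Z$ be a set of paths of length at least two. The quotient of $kQ$ by $Z$ and by all $q(\varepsilon)$ with $\varepsilon$ special is \emph{clannish} if the following hold.
\begin{itemize}
\item No path in $Z$ begins or ends with a special loop or contains its square.
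\item Each point is the source of at most two arrows and the target of at most two arrows.
\item For each ordinary $\alpha$, there is at most one arrow $\beta$ with $\beta\alpha\notin Z$ and at most one arrow $\gamma$ with $\alpha\gamma\notin Z$.
\end{itemize}
The \emph{letters} are $\alpha^{\pm1}$ for ordinary $\alpha$, and $\varepsilon^*=(\varepsilon^*)^{-1}$ for special $\varepsilon$. A \emph{word} is a walk formed by letters in which no letter is followed by its inverse, and which contains no path of $Z$ or inverse of one, with $\varepsilon$ read as $\varepsilon^*$. A \emph{band} is a periodic two-sided infinite word, taken up to shift and inversion.

\begin{Thm}[\cite{CB}; see also \cite{BC}]\label{clannish}
The indecomposable modules over a clannish algebra fall into disjoint classes indexed by the strings (certain finite words, up to inversion) and the bands. A string gives one or two modules, of dimension at least half its length. A band of least period $\ell$ gives the modules $M\otimes_RV$, one for each isomorphism class of indecomposable $R$-modules $V$. Here either $R=k[x,x^{-1}]$ and the bimodule $M$ is $R$-free of rank $\ell$, or $R=k\langle x,y\rangle/(q(x),q(y))$ and $M$ is $R$-free of rank $\ell/2$.
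\end{Thm}

\begin{Cor}\label{count}
A finite dimensional clannish algebra $A$ is tame, and $\mu_A(n)$ is the number of bands whose least period divides $n$. If the number of bands is finite and nonzero, then $A$ is domestic.
\end{Cor}

\begin{proof}
The second ring $R$ is freely generated by two idempotents. By the four subspace problem, almost all its indecomposables of each dimension come from indecomposable $k[t]$-modules through the rank two bimodule given by the idempotents $\left(\begin{smallmatrix}1&t\\0&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&0\\1&1\end{smallmatrix}\right)$. For the first ring, replace $M$ by an $A$-stable $k[x]$-lattice. In both cases a band of least period $\ell$ gives one bimodule over $k[t]$. It contributes one infinite family in each dimension divisible by $\ell$, and finitely many other modules in each dimension. Only finitely many strings and bands contribute to a given dimension. This proves everything except the lower bound for $\mu_A(n)$.

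For that we use a standard argument (cf.\ \cite[Section 2]{GLL}). Given a bimodule $M'$ of rank $n$ over $k[t]$ and one of the above families, the set of $c\in k$ such that $M'/M'(t-c)$ lies in the family is constructible. It is therefore finite or cofinite. The families are disjoint, so $M'$ meets at most one of them in an infinite set.
\end{proof}

\subsection{The bands of a forked configuration}

Let $E$ be forked, and let $P=\{a,b,b'\}$ be a fork with handle $a$. By \eqref{recursion}, $d(b)=d(b')=2$, and $\{gb\}$ and $\{gb'\}$ are $1$-gons. Deleting $b,b',gb,gb'$ for all forks leaves a union $E^\circ$ of vertices. Let $U\subseteq E^\circ$ consist of the handles and the angles of edges. Let $\iota$ be the involution of $U$ that fixes the handles and exchanges the two angles of each edge. Then
\[p^*(h)=p(\iota h)\quad(h\in U),\qquad p^*(h)=1\quad(h\in E^\circ\setminus U).\]
In the language of \cite{LL3}, $E^\circ$ is a Brauer $G$-set whose double half-edges are the handles.

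Define a directed graph $W_E$ with nodes $(e,s)\in E^\circ\times\{1,-1\}$. For each $0<i<d(e)$ with $h=g^{si}e\in U$, draw an arc
\[(e,s)\longrightarrow(\iota h,-s).\]
Its \emph{length} is $i+3$ if $h$ is a handle and $i$ otherwise.

\begin{Lem}\label{words}
For finite forked $E$, the algebra $\overline A_E$ is clannish. Its two-sided infinite words correspond to the two-sided infinite walks in $W_E$, an arc of length $j$ corresponding to $j$ letters.
\end{Lem}

\begin{proof}
For each fork $P=\{a,b,b'\}$, replace the points $\{gb\}$ and $\{gb'\}$ of $Q_E$ by one point $x_P$ with a special loop $\varepsilon_P$. Replace the four arrows at these points by $\beta_P\colon P\to x_P$ and $\gamma_P\colon x_P\to\sigma P$. Let $Z$ consist of
\begin{itemize}
\item the relations \eqref{zero} with angles in $E^\circ$;
\item the paths of two ordinary arrows of which at least one is a $\beta_P$ or a $\gamma_P$;
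\item the paths $\gamma_P\varepsilon_P\beta_P$.
\end{itemize}
The three clannish conditions hold. Let $\omega,\omega'$ be the primitive idempotents of $k[\varepsilon_P]/(q)$. Send $L(b),L(b'),L(gb),L(gb')$ to $\omega\beta_P,\omega'\beta_P,\gamma_P\omega,\gamma_P\omega'$. This gives an isomorphism from $\overline A_E$ onto the clannish algebra, because every path of length two containing one of these four arrows vanishes in $\overline A_E$.

In a two-sided infinite word the new letters occur only in blocks $\beta_P^{-1}\varepsilon_P^*\beta_P$ and $\gamma_P\varepsilon_P^*\gamma_P^{-1}$. The first block must be preceded by $L(a)^{-1}$ and followed by $L(a)$. The second must be preceded by $L(g^{-1}\sigma a)$ and followed by its inverse. The other letters form maximal direct runs ($s=1$) and inverse runs ($s=-1$), each leading from an angle $e$ to $h=g^{si}e$ with $0<i<d(e)$. The word continues after such a run only if $h\in U$. It then continues with a run in the opposite direction starting at $\iota h$, immediately if $P(h)$ is an edge and after one block if $h$ is a handle. Conversely, every such sequence of runs and blocks is a word.
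\end{proof}

Call $e\in E^\circ$ \emph{flat} if $\kappa(P(e))=0$, and let $F$ be the set of flat angles. Equivalently, $e$ is flat if $e\in U$ and $p(e)=p(\iota e)=\infty$. All handles are flat, and $\iota F=F$. Put
\[c(e)=\#\{\,i: 0\leq i<d(e),\ p^*(g^ie)=\infty\,\}.\]
Since $p^*$ is $\sigma$-invariant, $c$ is constant on vertices. By \eqref{recursion},
\begin{equation}\label{flat}
e\in F\iff p^*(e)=\infty\ \text{ and }\ c(e)\geq2 .
\end{equation}

\begin{Lem}\label{core}
Let $E$ be finite and forked. Every closed walk in $W_E$ lies in the full subgraph $W'$ on $F\times\{1,-1\}$. Exactly $c(e)-1\geq1$ arcs of $W'$ start at a node $(e,s)$ of $W'$, and every arc of $W'$ lies on a closed walk.
\end{Lem}

\begin{proof}
Let $(e,s)\to(e',-s)$ be an arc of a closed walk. Then $e,e'\in U$, and $e$ and $\iota e'$ differ by $g^{\pm i}$ with $0<i<d(e)$. By \eqref{recursion} and the $\sigma$-invariance of $p^*$,
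\[p(e)\geq1+p(e'),\qquad p(\iota e')\geq1+p(\iota e).\]
Going round the walk shows that all these weights are infinite, which is the first claim.

By \eqref{flat}, exactly $c(e)-1$ arcs of $W'$ start at $(e,s)$. Likewise exactly $c(\iota e')-1$ arcs of $W'$ end at $(e',-s)$, and each starts at an angle $e$ with $c(e)=c(\iota e')$. Give every arc starting at $(e,s)$ the mass $1/(c(e)-1)$. Then the mass leaving each node and the mass entering it are both $1$. No mass leaves the set of nodes reachable from the end of a given arc, so none enters it. Hence this set contains the start of the arc.
\end{proof}

\begin{Lem}\label{euler}
If $E$ is finite, connected and forked, and $F\neq\emptyset$, then
\[\chi(E)=\sum_{e\in F}\Bigl(\frac1{c(e)}-\frac12\Bigr).\]
\end{Lem}

\begin{proof}
The four angles deleted for a fork contribute $2$ to $\sum1/d(e)$, and $|U|=2n_2+n_3$. So
\[\chi(E)=\sum_{e\in E^\circ}\frac1{d(e)}-\frac{|U|}2 .\]

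Let $h\in U$ with $c(h)\geq1$. If $p^*(h)=\infty$, then $p(\iota h)=\infty$ and so $c(\iota h)\geq1$. If $p^*(h)<\infty$, then $p^*(\iota h)=p(h)=\infty$ and again $c(\iota h)\geq1$. The set $E^\circ$ is connected under $g^{\pm1}$ and $\iota$, because the deleted angles only join a fork $P$ to $\sigma P$, and these have their handles at the same vertex. As $F\neq\emptyset$, it follows that $c\geq1$ on $E^\circ$ and that every edge has an angle with $p^*=\infty$.

At each vertex the angles with $p^*=\infty$ make up the proportion $c/d$. Hence $\sum_{e\in E^\circ}1/d(e)$ is the sum of $1/c(e)$ over these angles. An edge that is not flat contains exactly one of them, and it has $c=1$ by \eqref{flat}. This term cancels the contribution of the edge to $|U|/2$. What remains is the stated sum.
\end{proof}

\begin{Prop}\label{forked}
Let $E$ be finite, connected and forked. Then $\kappa(E)\geq0$, the algebra $A_E$ is tame, and $\rho(A_E)$ depends only on $T_E$. Moreover:
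\begin{enumerate}
\item If $\kappa(E)>0$, then $A_E$ is representation-finite.
\item If $\kappa(E)=0$, then $\chi(E)\leq0$. If $\chi(E)=0$, then $c=2$ on $F$ and $A_E$ is domestic. If $\chi(E)<0$, then $\rho(A_E)>1$.
\end{enumerate}
\end{Prop}

\begin{proof}
Forks have $\kappa=0$, so $\kappa(E)\geq0$. Tameness follows from Lemma \ref{words} and Corollary \ref{count}. Subdivide each arc of $W_E$ into arcs of length one, and let $M$ be the adjacency matrix of the result. There are $\tr M^n$ words invariant under the shift by $n$, and a band accounts for at most $2n$ of them. So
\[\frac{\tr M^n}{2n}\leq\mu_{A_E}(n)\leq\tr M^n ,\]
and $\rho(A_E)$ is the spectral radius of $M$. This equals $\lim w_n^{1/n}$, where $w_n$ is the largest number of walks of length $n$ starting at one node. The graph $W$ is also defined for the forked configurations $\Z T$ and $T$, and the coverings $E\leftarrow\Z T\to T$ induce length-preserving bijections on the arcs starting at a node. Thus $w_n$ can be computed in $T$.

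If $\kappa(E)>0$, then $F=\emptyset$. There are no forks, and there are no bands by Lemma \ref{core}. So $\overline A_E$ is a string algebra without bands, and is representation-finite \cite{BR}.

If $\kappa(E)=0$, then $F\neq\emptyset$. By \eqref{flat} and Lemma \ref{euler}, $\chi(E)\leq0$, with equality exactly when $c=2$ on $F$. In the case of equality, $W'$ is a nonempty disjoint union of cycles by Lemma \ref{core}. The number of bands is then finite and nonzero, so $A_E$ is domestic. Otherwise some node of $W'$ is the start of two arcs, both lying on closed walks. Its strongly connected component is not a single cycle, so the spectral radius of $M$ exceeds $1$.
\end{proof}

\section{Representation types and AR-components}\label{sec-main}

\subsection{Representation types}

\begin{Thm}\label{main}
Let $E$ be a finite connected $f_{ms}$-BC. Then $A_E$ is representation-finite if $\kappa(E)>0$ and wild if $\kappa(E)<0$. If $\kappa(E)=0$, then $A_E$ is domestic when $\chi(E)\geq0$, and tame of exponential growth when $\chi(E)<0$.
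\end{Thm}

\begin{proof}
If $\kappa(E)<0$, apply Proposition \ref{wild}. Otherwise $E$ is star-like or forked by Lemma \ref{dichotomy}, and Proposition \ref{star} or Proposition \ref{forked} applies.
\end{proof}

The four conclusions exclude one another, so Theorem \ref{intro-main} follows.

\begin{Thm}\label{reduction}
Let $E$ and $E'$ be finite connected $f_{ms}$-BCs with $T_E\cong T_{E'}$; for instance, let $E'$ be a reduced form of $E$. Then $A_E$ and $A_{E'}$ have the same representation type. If they are tame, then $\rho(A_E)=\rho(A_{E'})$.
\end{Thm}

\begin{proof}
The same families of weights occur on the polygons of $E$, $T_E$ and $E'$. So $\kappa(E)=\kappa(E')$, and if this number is non-negative, then $E$ and $E'$ are both star-like or both forked. In the first case $\kappa$ determines the type and the growth rate. In the second case the growth rates agree by Proposition \ref{forked}. They determine the type, being $0$, $1$ and greater than $1$ in the three tame cases.
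\end{proof}

\begin{Rem}\label{pi}
The group $\Pi$ of Lemma \ref{galois} is the fundamental group $\Pi(E)$ of \cite{LL2}. It is infinite cyclic for every finite hypertree $E$, and all four representation types occur among these. A single triangle with weights $(2,2,2)$, $(3,3,3)$ or $(3,3,4)$ gives a representation-finite, domestic or wild algebra respectively. Three forks whose handles form one vertex give a tame algebra of exponential growth. So Theorem \ref{known}(2) does not extend to configurations as it stands.
\end{Rem}

\subsection{Self-injective special multiserial algebras}

A basic algebra is \emph{special multiserial} if it has a presentation $kQ/I$, with $I$ admissible, in which each arrow $\alpha$ admits at most one arrow $\beta$ with $\beta\alpha\notin I$ and at most one arrow $\gamma$ with $\alpha\gamma\notin I$. The next proof adapts the treatment of the symmetric case in \cite{GS2}.

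\begin{Cor}\label{multiserial}
Let $A$ be a basic connected self-injective algebra with $\rad^2A\neq0$ such that $A/\soc A$ is special multiserial. Then $A/\soc A\cong\overline A_E$ for a finite connected $f_{ms}$-BC $E$, and the representation type of $A$ is given by Theorem \ref{main}. In particular, $A$ has polynomial growth only if it is representation-finite or domestic.
\end{Cor}

\begin{proof}
The left and right socles of $A$ coincide. They lie in $\rad^2A$, since a connected self-injective algebra with an indecomposable projective of length at most two has radical square zero. So a special multiserial presentation of $A/\soc A$ lifts to a presentation of $A$ with the same quiver $Q$. Write $1_x$ for the idempotent at $x$. Let $\nu$ be the Nakayama permutation, so that $\soc(A1_x)$ is the simple module at $\nu x$.

Let $Q'$ be the set of arrows $\alpha$ for which some arrow $\beta$ has $\beta\alpha\notin\soc A$, and write $g\alpha$ for this unique $\beta$. Some arrow $\gamma$ has $\gamma\beta\alpha\neq0$, so $\beta\in Q'$. As $g$ is injective, it permutes $Q'$. Every nonzero path of length at least three, and every path of length two outside the socle, has the form
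\[u_i(\alpha)=(g^{i-1}\alpha)\cdots(g\alpha)\alpha\qquad(\alpha\in Q').\]
Let $d(\alpha)\geq3$ be the largest $i$ with $u_i(\alpha)\neq0$. Then $u_{d(\alpha)}(\alpha)$ lies in the socle. It is therefore annihilated on the right by $g^{-1}\alpha$, which gives $d(g^{-1}\alpha)\leq d(\alpha)$. So $d$ is constant on $g$-orbits.

The paths $u_i(\alpha)$ with $2\leq i<d(\alpha)$ are linearly independent modulo the socle. Indeed, multiply a linear relation on the left by an arrow $\beta$. What survives is a combination of nonzero paths of distinct lengths that end with $\beta$. If it is nontrivial, it equals its shortest path times a unit, and so is nonzero. Hence $A$ has a basis consisting of the $1_x$, one socle element for each $x$, the $u_i(\alpha)$ with $0<i<d(\alpha)$, and the set $Q''$ of arrows outside $Q'$.

By self-injectivity, $\dim1_yA1_x=\dim1_{\nu x}A1_y$. In the bases of these two spaces, idempotents correspond to socle elements and conversely, and $u_i(\alpha)$ corresponds to $u_{d(\alpha)-i}(g^i\alpha)$. So $Q''$ has as many arrows $x\to y$ as arrows $y\to\nu x$. Choose bijections between these sets to define $g$ on $Q''$, and put $d=2$ on $Q''$.

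Let $E$ be the set of all arrows, with polygons formed by the arrows having a common source. If $\alpha$ starts at $x$, then $g^{d(\alpha)}\alpha$ starts at $\nu x$. So $E$ is an $f_{ms}$-BC with $Q_E=Q$. The same paths form a basis of $\overline A_E$ and of $A/\soc A$, and all other paths vanish in both algebras.
\end{proof}

\subsection{Stable AR-components}

\begin{Thm}\label{AR}
Let $E$ be a finite connected $f_{ms}$-BC with a large polygon, such that $A_E$ is representation-finite or domestic. Then $T=T_E$ is finite. Let $n$ and $m$ be the numbers of polygons of $E$ and $T$. Put $\Delta=\Delta(p_1,\dots,p_s)$ if $E$ is star-like with large polygon of weights $p_1,\dots,p_s$, and $\Delta=\widetilde D_{m-1}$ if $E$ is forked.
\begin{enumerate}
\item If $A_E$ is representation-finite, then $\Delta$ is of type $D$ or $E$, and $f=n/m$ is the number of triangles of $E$. The order of $\sigma$ is $fo$ with $o\in\{1,2,3\}$. The stable AR-quiver of $A_E$ is $\Z\Delta/\langle\tau^{f(h-1)}\psi\rangle$, where $h$ is the Coxeter number of $\Delta$ and $\psi$ is an automorphism of order $o$ with a fixed point.
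\item If $A_E$ is domestic, then $\Delta$ is Euclidean and $A_E$ is $N$-domestic for $N=2n/m$. The stable AR-quiver of $A_E$ consists of $N$ copies of $\Z\Delta$ and $N$ copies of the family of tubes of regular $k\Delta$-modules.
\end{enumerate}
\end{Thm}

\begin{proof}
\emph{Step 1: $T$ is finite and $C_T$ is derived equivalent to $k\Delta$.}
For star-like $E$ this is Proposition \ref{star}. Let $E$ be forked. It contains a fork, so $\kappa(E)=0$ and $A_E$ is domestic. By Proposition \ref{forked}, each vertex of $T^\circ$ containing a flat angle contains exactly two.

Start at a handle of $T$ and pass to the other flat angle of its vertex. If that angle lies in an edge, cross the edge and repeat. The resulting path in $T$ never turns back. It projects to a walk in the graph $W'$ of $E$, which is a union of cycles, so it reaches a second handle. All other angles at the vertices of the path have $p^*<\infty$. By \eqref{branch}, $T$ is finite and has exactly two triangles.

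Map the edges and $1$-gons of $T^\circ$ to sums of two orthonormal vectors as in Lemma \ref{vectors}. Map a fork with handle at $v$ to $\xi_v+\eta$ and its two $1$-gons to $\eta\pm\eta'$, with new vectors $\eta,\eta'$ for each fork. This preserves the form and uses $m-1$ unit vectors. Apart from the two vectors $\eta-\eta'$, the images are the edges of a tree on these unit vectors. After changes of sign, these edges generate the root lattice $A_{m-2}$, and $\eta-\eta'$ enlarges it to $D_{m-1}$. So the Euler form of $C_T$ is non-negative of corank one and Dynkin type $D_{m-1}$. Theorem \ref{Brustle} finishes the step.

In both cases $A_E\cong\widehat{C_T}/\Pi$ with $\Pi=\langle\zeta\rangle$ infinite cyclic, and Theorem \ref{orbit} applies. By \cite{H}, the stable category of $\widehat{C_T}$ is triangle equivalent to $D^b(k\Delta)$, and the Nakayama shift $\sigma$ acts on objects as $(\tau[2])^{\pm1}$. If $r$ is the order of $\sigma$ on $E$, then $\Pi\cap\langle\sigma\rangle=\langle\sigma^r\rangle$. Let $j$ be the index of this subgroup in $\Pi$. Counting polygons gives $n=rm/j$.

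\emph{Step 2: the Dynkin case.}
Root $T$ at its unique triangle $P_0$. We may assume that $\zeta$ maps $P_0\times\{0\}$ to $P_0\times\{f\}$ with $f>0$. Then $E$ has $f$ triangles. The automorphism $\psi=\sigma^{-f}\zeta$ permutes the three angles of $P_0\times\{0\}$, with order $o$ say. Since the polygons of $T$ other than $P_0$ have at most two angles, $\psi^o$ is the identity. Hence $j=o$, $r=fo$ and $n=fm$.

On $\Z\Delta$, the automorphism $\psi$ fixes the simple module at $P_0\times\{0\}$. It permutes the simple modules at the three successors of this point with order $o$, so its order on $\Z\Delta$ is $o$. As $[2]=\tau^{-h}$, the generator $\zeta$ acts as $\tau^{\pm f(h-1)}\psi$. Replacing $\zeta$ and $\psi$ by their inverses if necessary gives (1).

\emph{Step 3: the Euclidean case.}
The AR-quiver of $D^b(k\Delta)$ consists of the shifts $\mathcal X[i]$ of a component $\mathcal X\cong\Z\Delta$ and the shifts $\mathcal T[i]$ of the regular tubular family. We normalize them so that $\mathcal X[i]$ has nonzero maps to $\mathcal T[i']$ exactly when $i=i'$. As $\zeta$ commutes with the shift, it translates both sequences by the same integer $N'$. From $\zeta^j=\sigma^{\pm r}$ we get $|N'|=2r/j=2n/m$, and (2) follows from Theorem \ref{orbit}.
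\end{proof}

\section{A counterexample in type S}\label{sec-S}

A general fractional Brauer configuration \cite{LL1} carries a second partition $L$, which refines the polygons and is permuted by $\sigma$. Its classes are the arrows of $Q_E$, so different angles may give the same arrow. Full paths are defined as before. The algebra $A_E$ is obtained by annihilating the paths that are not subpaths of full paths, and by identifying $u$ with $u'$ whenever $wu$ and $wu'$ are full for some $w$. In terms of paths, the condition defining type S reads: if $wu$, $w'u$ and $wu'$ are full, then so is $w'u'$.

Let $E'=\{xxx,\,xyy,\,yxy,\,yyx\}$, with $g$ moving the first letter to the end. Take $d=3$ and a single polygon, and let $L$ be the partition by first letter. Let $E=E'\times\Z/2\Z$, with $d=3$, polygons $E'\times\{i\}$, the partition $L$ by first letter and $i$, and
\[g(w,i)=\begin{cases}(gw,i+1)&\text{if $w$ begins with }x,\\(gw,i)&\text{if $w$ begins with }y.\end{cases}\]
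In both configurations the full paths are the paths of length three with an even number of letters $y$, so both are of type S. Each word in $E'$ has an odd number of letters $x$. Hence $\sigma(w,i)=(w,i+1)$ and $E/\langle\sigma\rangle=E'$.

\begin{Thm}\label{typeS}
The algebra $A_E$ is tame in every characteristic. The symmetric algebra $A_{E/\langle\sigma\rangle}$ is wild if $\operatorname{char}k=2$ and tame otherwise.
\end{Thm}

\begin{proof}
Both algebras have socle $\rad^3$, and we may factor it out. We have
\[A_{E'}=k[x,y]/(x^2-y^2,\;x^2y).\]
If $\operatorname{char}k\neq2$, put $u=x+y$ and $v=x-y$. Then $A_{E'}/\soc A_{E'}=k[u,v]/(uv,u^3,v^3)$ is a string algebra, hence tame. If $\operatorname{char}k=2$, put $z=x+y$. Then $A_{E'}/\soc A_{E'}=k[x,z]/(z^2,x^2z,x^3)$, which is wild by \cite{Dr} (see also \cite{Rin}).

The quiver of $A_E$ has points $0,1$ and one arrow $\alpha_{ji}\colon i\to j$ for each pair $(i,j)$. In $A_E/\soc A_E$, parallel paths of length two are equal and paths of length three vanish. Put
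\[\varepsilon=\lambda1_0+\lambda'1_1,\qquad\alpha=\sum_{i,j}(-1)^i\alpha_{ji}.\]
Then $1_l\alpha^21_i=(-1)^i(\alpha_{l0}\alpha_{0i}-\alpha_{l1}\alpha_{1i})$. So the commutativity relations are equivalent to $\alpha^2=0$. Modulo these relations, every path of length three is a multiple of some $1_l\,\alpha\varepsilon\alpha\varepsilon\alpha\,1_i$. Therefore
\[A_E/\soc A_E\cong k\langle\varepsilon,\alpha\rangle/(q(\varepsilon),\ \alpha^2,\ \alpha\varepsilon\alpha\varepsilon\alpha).\]
This algebra is clannish, so it is tame by Corollary \ref{count}.
\end{proof}

The example realizes in type S the phenomenon found by Geiss and de la Pe\~na \cite{GP}. It also shows that no criterion independent of the field, such as Theorem \ref{main}, can exist in type S. We do not know whether the reduction to $E/\langle\sigma\rangle$ can fail in odd characteristic.

\end{document}
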